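\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\I}{\mathbf{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ai}{\mathrm{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Tracy-Widom fluctuations for sticky Brownian motions]{A short proof of Tracy-Widom fluctuations\\ for sticky Brownian motions}
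\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uniform sticky Brownian motions can be realized as independent motions in a common random environment. Barraquand and Rychnovsky proved that the logarithm of the quenched probability of a large deviation has Tracy-Widom GUE fluctuations. We give a short proof of their theorem, for the same range of parameters. The main observation is that the polygamma expression governing the saddle point analysis is a positive combination of elementary rational functions with a common triple zero. As a result, a vertical line and a triangle can serve as contours, and no study of level lines is needed. A single kernel estimate then justifies both the passage from the beta random walk to the continuum and the large time limit.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

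\subsection{Introduction}

A diffusion in a space-time random environment has Gaussian behaviour near its typical position. Far in the tails, its transition probabilities behave like partition functions of directed polymers, and their logarithms are expected to have the fluctuations of the Kardar-Parisi-Zhang (KPZ) class. Barraquand and Corwin \cite{BC17} first established this for the beta random walk in random environment (RWRE) with parameters $\alpha=\beta=1$. Their limit theorem was extended to other parameters by Korotkikh \cite{Kor21} and by Oviedo, Panizo and Ram\'irez \cite{OPR21}.

\bigskip
\noindent When $\alpha=\beta$ tends to $0$, the beta RWRE has a diffusive limit in which the environment survives \cite{LL04,HW09,SSS14}. The limit is the sticky flow of Le Jan and Raimond \cite{LR04b}, also called the uniform Howitt-Warren flow. Barraquand and Rychnovsky \cite{BR20} found a Fredholm determinant formula for this flow and deduced Tracy-Widom GUE fluctuations in the large deviation regime. The $n$-point motions were also solved by Bethe ansatz in \cite{BW23}, and the KPZ equation was obtained in a regime of moderate deviations in \cite{DDP23}. We know of no proof of the Tracy-Widom limit other than the one in \cite{BR20}.

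\bigskip
\noindent The main difficulty in that proof is to find contours along which the real part of a certain meromorphic function $h$ has a prescribed sign. This function has infinitely many poles, and its critical points are not all explicit. In \cite{BR20} one contour is treated by comparing the terms of a double series. The other is obtained from a topological study of the level lines of $\Im h'$ and $\Re h$. Here we show that, after normalizing $h$ to vanish at its double critical point $\theta$,
\begin{equation}\label{eq:key}
h(z)=(z-\theta)^3\sum_{n=0}^{\infty}\left(\frac{p_n}{(z+n)^2}+\frac{q_n}{(z+n)(z+n+1)}\right),\qquad p_n>0,\quad q_n\geq 0.
\end{equation}
The sum has negative imaginary part in the first quadrant. Hence the sign of $\Re h$ is known there on each ray where $(z-\theta)^3$ is purely imaginary, and this produces both contours.

\subsection{Definitions}

We use the formulation of the Howitt-Warren martingale problem in \cite[Definition 2.2]{SSS14}, with drift $0$ and characteristic measure $\frac{\lambda}{2}\,d\omega$ on $[0,1]$.

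\begin{definition}\label{def:sticky}
Let $\lambda>0$. A continuous square integrable martingale $(B_1,\dots,B_n)$ is a family of \emph{uniform sticky Brownian motions} with parameter $\lambda$ if $\langle B_i,B_j\rangle_t=\int_0^t\mathbf 1_{B_i(s)=B_j(s)}\,ds$ for all $i,j$, and if for every nonempty $\Delta\subset\{1,\dots,n\}$ the process
$$\max_{i\in\Delta}B_i(t)-\lambda\int_0^t\sum_{1\leq k<n_\Delta(s)}\frac1k\,ds$$
is a martingale. Here $n_\Delta(s)$ is the number of indices in $\Delta$ at which the maximum is attained at time $s$.
\end{definition}

This martingale problem is well posed, and each $B_i$ is a standard Brownian motion. The solutions are the $n$-point motions of a stochastic flow of probability kernels $(\K_{s,t})_{s\leq t}$ on $\R$ \cite{HW09,LR04a}, the \emph{uniform Howitt-Warren flow}. The only property of the flow that we need is that, for motions started from the origin and any Borel set $A$,
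\begin{equation}\label{eq:moments}
\E\big[\K_{0,t}(0,A)^n\big]=\PP\big(B_1(t)\in A,\dots,B_n(t)\in A\big).
\end{equation}

\begin{definition}
The \emph{Fredholm determinant} of a kernel $K$ on an oriented contour $\cC$ is
\begin{equation}\label{eq:fredholm}
\det(I-K)_{L^2(\cC)}=1+\sum_{k=1}^\infty\frac{(-1)^k}{k!}\int_{\cC^k}\det\big[K(v_i,v_j)\big]_{i,j=1}^k\prod_{i=1}^k\frac{dv_i}{2\pi\I}.
\end{equation}
On a real half-line, Lebesgue measure replaces $dv/(2\pi\I)$. The \emph{Tracy-Widom GUE distribution} \cite{TW94} has the continuous distribution function
$$F_{\rm GUE}(y)=\det(I-K_{\Ai})_{L^2(y,\infty)},\qquad K_{\Ai}(r,r')=\int_0^\infty\Ai(r+s)\Ai(r'+s)\,ds.$$
\end{definition}

We write $\psi=\Gamma'/\Gamma$ and $\psi_k=\psi^{(k)}$. With $\gamma$ denoting Euler's constant,
\begin{equation}\label{eq:series}
\psi(z)=-\gamma-\sum_{n=0}^\infty\left(\frac1{z+n}-\frac1{n+1}\right),\qquad
\psi_k(z)=\sum_{n=0}^\infty\frac{(-1)^{k+1}k!}{(z+n)^{k+1}}\quad(k\geq1).
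\end{equation}

\subsection{Results}

We begin with the exact formula. For $\theta,b>0$, let $T$ be the closed triangle with vertices $\theta$, $\I b$ and $-\I b$. For $0<\delta<\theta$, let $\cC_\delta$ be the positively oriented boundary of the trapezoid $T\cap\{\Re v\leq\theta-\delta\}$ (see Figure \ref{fig:contours}). When $\theta<1$, we associate to a function $G$ the kernel
\begin{equation}\label{eq:KG}
K_G(v,v')=\frac1{2\pi\I}\int_{\theta+\I\R}\frac{\pi}{\sin(\pi(z-v))}\,\frac{G(v)}{G(z)}\,\frac{dz}{z-v'}.
\end{equation}
Vertical lines are always oriented upwards. Multiplying $G$ by a nonzero constant does not change $K_G$.

\begin{figure}
\begin{tikzpicture}[scale=0.8]
\draw[gray,->] (-1,0)--(5.5,0);
\draw[gray,->] (0,-3.1)--(0,3.2);
\draw[very thick] (3.4,-0.39)--(3.4,0.39)--(0,2.6)--(0,-2.6)--cycle;
\draw[very thick,->] (3.4,0.39)--(1.7,1.495);
\draw[dashed] (3.4,0.39)--(4,0)--(3.4,-0.39);
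\draw[very thick,->] (4,-3.1)--(4,3.1);
\node[below left] at (0,0) {$0$};
\node[left] at (0,2.6) {$\I b$};
\node[left] at (0,-2.6) {$-\I b$};
\node[below right] at (4,0) {$\theta$};
\node[below left] at (3.35,0.05) {\footnotesize $\theta-\delta$};
\node at (2.1,1.9) {$\cC_\delta$};
\node[right] at (4,2.4) {$\theta+\I\R$};
\end{tikzpicture}
\caption{The two contours. The dashed segments complete the triangle $T$.}
\label{fig:contours}
\end{figure}

\begin{theorem}\label{th:formula}
Let $\lambda,t,\xi,u>0$. For any $0<\delta<\theta<1$ and $b>0$,
$$\E\big[e^{-u\K_{0,t}(0,[\xi,\infty))}\big]=\det(I-K_G)_{L^2(\cC_\delta)},\qquad
G(v)=u^{-v}\,\Gamma(v)\exp\left(\lambda\xi\,\psi(v)+\frac{\lambda^2t}{2}\psi_1(v)\right).$$
\end{theorem}

The function $G$ is undefined at the single point $0\in\cC_\delta$, which does not affect the integrals. Theorem \ref{th:formula} is a version of \cite[Theorem 1.11]{BR20}. We prove it in Section \ref{sec:formula}, directly on the contours needed for the main result, which is the following.

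\begin{theorem}[{\cite[Theorem 1.15]{BR20}}]\label{th:main}
Let $\lambda>0$ and $0<\theta<1$. Set
$$x(\theta)=-\frac\lambda2\,\frac{\psi_3(\theta)}{\psi_2(\theta)},\qquad
\sigma(\theta)=\frac{\lambda^{2/3}}{2^{1/3}}\left(-\frac12\psi_4(\theta)-\frac{x(\theta)}{\lambda}\psi_3(\theta)\right)^{1/3},$$
and $J(x)=\max_{a>0}\left\{\frac12\psi_2(a)+x\psi_1(a)\right\}$. Then for every $y\in\R$,
$$\lim_{t\to\infty}\PP\left(\frac{\log\K_{0,t}(0,[x(\theta)t,\infty))+\lambda^2J(x(\theta)/\lambda)\,t}{t^{1/3}\sigma(\theta)}<y\right)=F_{\rm GUE}(y).$$
\end{theorem}

In particular, $t^{-1}\log\K_{0,t}(0,[x(\theta)t,\infty))$ converges in probability to $-\lambda^2J(x(\theta)/\lambda)$.

\begin{remark}
The theorem is expected to hold for all $\theta>0$, and we do not prove this. The identity \eqref{eq:key} and the contour estimates are valid for every $\theta>0$. As in \cite{BR20}, the condition $\theta<1$ serves to avoid the poles at $z-v=1,2,\dots$ in \eqref{eq:KG}.
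\end{remark}

\subsection{The beta random walk in random environment}

Let $(\omega_{i,k})_{i\in\Z,k\geq0}$ be independent random variables with a common law $\mu$ on $[0,1]$. Given this environment, a walk $S$ starts from $0$. From site $i$ at time $k$ it steps to $i+1$ with probability $\omega_{i,k}$, and to $i-1$ otherwise. We denote its quenched law by $\mathsf P$, and we write $S_1,\dots,S_n$ for conditionally independent walks in the same environment.

We quote two results about this model. They are also the starting point of \cite{BR20}, and we use no result proved in that paper.

\begin{theorem}[{\cite{HW09}, \cite[Proposition A.5]{SSS14}}]\label{th:HW}
Let $\rho\to0$ along a sequence. Let $\mu_\rho$ be laws on $[0,1]$, symmetric about $1/2$, such that $\rho^{-1}\omega(1-\omega)\mu_\rho(d\omega)$ converges weakly to $\frac\lambda2\,d\omega$. Then, under the law averaged over the environment, the process $\big(\rho S_i(\lfloor\rho^{-2}t\rfloor)\big)_{1\leq i\leq n}$ converges in distribution, for the locally uniform topology, to uniform sticky Brownian motions with parameter $\lambda$ started from the origin.
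\end{theorem}

\begin{theorem}[{\cite[Theorem 1.13]{BC17}}]\label{th:BC}
Let $\mu$ be the $\mathrm{Beta}(\e,\e)$ law, let $u>0$, and let $N\geq|X|$ be integers of the same parity. For a small positively oriented circle $C_0$ around $0$,
$$\E\big[e^{-u\mathsf P(S(N)\geq X)}\big]=\det(I-K)_{L^2(C_0)},\qquad
K(v,v')=\frac1{2\pi\I}\int_{\frac12+\I\R}\frac{\pi u^s}{\sin(\pi s)}\,\frac{g(v)}{g(v+s)}\,\frac{ds}{s+v-v'},$$
where
$$g(v)=\Gamma(v)\left(\frac{\Gamma(v)}{\Gamma(v+\e)}\right)^{(N-X)/2}\left(\frac{\Gamma(v+2\e)}{\Gamma(v+\e)}\right)^{(N+X)/2}.$$
\end{theorem}

The sign in front of $K$ is that of the corrected arXiv version of \cite{BC17}.

\subsection{Outline of the proofs}

Section \ref{sec:asymptotics} deduces Theorem \ref{th:main} from Theorem \ref{th:formula} and from the contour estimates of Proposition \ref{prop:contours}. We keep $z$ exactly on the line $\theta+\I\R$, where we only need $\Re h\leq0$, because the factor $|z-v|^{-1}|z-v'|^{-1}$ is already integrable. This gives one bound on the kernel that is valid on the whole contour. It replaces the localization arguments of \cite[Section 2.4 and Appendix B]{BR20}.

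Section \ref{sec:contours} proves \eqref{eq:key} and the contour estimates. It replaces Lemmas 2.4--2.8 and Section 3 of \cite{BR20}. Section \ref{sec:formula} derives Theorem \ref{th:formula} from Theorems \ref{th:HW} and \ref{th:BC}, using the same kernel bound.

The general plan, which is to degenerate Theorem \ref{th:BC} and expand at a double critical point, is that of \cite{BR20}. From that paper we also take the choice of a vertical line for $z$, the use of the monotonicity of $\Re h$ on the imaginary axis, and the idea of passing the discrete contour midway between two merging poles. The treatment of Fredholm series by Hadamard's inequality and the identification of the limit are standard, see \cite{BCF14}. So is the recovery of a limit law from a Laplace transform, see \cite[Lemma 4.1.39]{BC14}.

\section{Asymptotics of the Fredholm determinant}\label{sec:asymptotics}

\subsection{Setup}\label{sec:setup}

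By Theorem \ref{th:formula}, the law of $\K_{0,t}(0,[\xi,\infty))$ depends only on $\lambda^2t$ and $\lambda\xi$. The quantities $x(\theta)/\lambda$ and $\sigma(\theta)/\lambda^{2/3}$ do not depend on $\lambda$. Hence the probability in Theorem \ref{th:main} is unchanged when $(\lambda,t)$ is replaced by $(1,\lambda^2t)$, and we take $\lambda=1$ in this section and the next.

Write $x=x(\theta)$ and $\sigma=\sigma(\theta)$. By \eqref{eq:series} we have $x>0$. Let $\ell(z)=\frac12\psi_2(z)+x\psi_1(z)$ and
\begin{equation}\label{eq:h}
h(z)=\ell(\theta)(z-\theta)-x\big(\psi(z)-\psi(\theta)\big)-\tfrac12\big(\psi_1(z)-\psi_1(\theta)\big).
\end{equation}
Then $h'(z)=\ell(\theta)-\ell(z)$, and the definitions of $x$ and $\sigma$ give
\begin{equation}\label{eq:critical}
h(\theta)=h'(\theta)=h''(\theta)=0,\qquad h'''(\theta)=2\sigma^3.
\end{equation}
The next proposition is proved in Section \ref{sec:contours}.

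\begin{proposition}\label{prop:contours}
For every $\theta>0$ the following hold.
\begin{enumerate}
\item[(a)] We have $\sigma>0$ and $J(x)=\ell(\theta)$.
\item[(b)] We have $\Re h(z)\leq0$ for all $z\in\theta+\I\R$.
\item[(c)] There exist $b>\theta/\sqrt3$ and $c>0$ such that $\Re h(v)\geq c\,|v-\theta|^3/|v|^2$ for all $v\in\partial T\setminus\{0\}$.
\end{enumerate}
\end{proposition}

\subsection{Bounds for dominated convergence}

The two lemmas of this subsection are independent of the preceding statements, and will be used again in Section \ref{sec:formula}. The letters $C$ and $c$ denote positive constants that may change from line to line. Since $1/\Gamma$ is entire and $\pi/2<2$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
|1/\Gamma(z)|\leq Ce^{2|\Im z|},\qquad 0\leq\Re z\leq1.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $0<\delta<\theta<1$, and assume that $|1/G(z)|\leq Me^{2|\Im z|}$ on $\theta+\I\R$. There is a constant $C$, depending only on $\theta$ and $b$, such that for $v,v'\in\cC_\delta$ and $z\in\theta+\I\R$,
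$$\left|\frac{\pi}{\sin(\pi(z-v))}\,\frac{G(v)}{G(z)}\,\frac1{z-v'}\right|\leq\frac{CM\,|G(v)|}{|z-v|\,|z-v'|},
\qquad |K_G(v,v')|\leq\frac{CM}{\delta}\,|G(v)|.$$
\end{lemma}

\begin{proof}
Since $\theta<1$, the function $\pi s/\sin(\pi s)$ is continuous on the strip $0\leq\Re s\leq\theta$. It is $O(|s|e^{-\pi|\Im s|})$ at infinity, so it is bounded by $Ce^{-2|\Im s|}$ on the strip. Taking $s=z-v$ and using $|\Im v|\leq b$ gives the first bound. The second follows by the Cauchy-Schwarz inequality, because
\[\int_{\theta+\I\R}\frac{|dz|}{|z-v|^2}=\frac{\pi}{\theta-\Re v}\leq\frac\pi\delta.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:hadamard}
Let $K_n$ be kernels on contours $\Sigma_n$, and let $K$ be a kernel on a contour $\Sigma$. Assume that each point of $\Sigma$ lies on $\Sigma_n$ for all large $n$, that orientations agree on $\Sigma_n\cap\Sigma$, and that $K_n\to K$ almost everywhere on $\Sigma^2$. Assume also that $|K_n(v,v')|\leq f(v)$ on $\Sigma_n^2$, where
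$$\int_\Sigma f(v)\,|dv|<\infty,\qquad\int_{\Sigma_n\setminus\Sigma}f(v)\,|dv|\to0.$$
Then $\det(I-K_n)_{L^2(\Sigma_n)}\to\det(I-K)_{L^2(\Sigma)}$.
\end{lemma}

\begin{proof}
By Hadamard's inequality, the $k\times k$ determinant in \eqref{eq:fredholm} is bounded by $k^{k/2}\prod_if(v_i)$. So the part of the $k$-fold integral where some $v_i\notin\Sigma$ tends to $0$, and the remaining part converges by dominated convergence. For large $n$, the $k$-th term of the series is at most $k^{k/2}L^k/k!$ with $L=1+\int_\Sigma f\,|dv|$, and this is summable in $k$.
\end{proof}

\subsection{Convergence to the Tracy-Widom distribution}

Fix $b$ as in Proposition \ref{prop:contours}. Let $\cW$ be the boundary of the truncated wedge
$$\{w:\ \Re w\leq-1,\ |\Im w|\leq(b/\theta)|\Re w|\},$$
oriented upwards. Since $b>\theta/\sqrt3$, its two rays have arguments $\pm\phi$ with $\pi/2<\phi<5\pi/6$. Thus $\Re w^3\geq c|w|^3$ along them. We first identify the limiting determinant, as in \cite[Lemma 8.6]{BCF14}.

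\begin{lemma}\label{lem:airy}
For $y\in\R$ we have $\det(I-K_\infty)_{L^2(\cW)}=F_{\rm GUE}(y)$, where
$$K_\infty(w,w')=\frac1{2\pi\I}\int_{\I\R}\frac{e^{\zeta^3/3-y\zeta}}{e^{w^3/3-yw}}\,\frac{d\zeta}{(\zeta-w)(\zeta-w')}.$$
\end{lemma}

\begin{proof}
In the strip $0\leq\Re\zeta\leq1$ we have $\Re\zeta^3\leq1$, so the integrand is $O(|\zeta|^{-2})$. We may therefore move the line to $1+\I\R$, where $e^{\zeta^3/3}$ has Gaussian decay. Writing $(\zeta-w')^{-1}=\int_0^\infty e^{-r(\zeta-w')}dr$ gives $K_\infty(w,w')=\int_0^\infty U(w,r)V(r,w')\,dr$, with
$$U(w,r)=\frac1{2\pi\I}\int_{1+\I\R}\frac{e^{\zeta^3/3-(y+r)\zeta}}{e^{w^3/3-yw}}\,\frac{d\zeta}{\zeta-w},\qquad V(r,w')=e^{rw'}.$$
We have $|U(w,r)|\leq Ce^{-c|w|^3-r}$ and $|V|\leq1$. By the Cauchy-Binet identity and Fubini's theorem, the Fredholm series of $UV$ on $\cW$ and of $VU$ on $(0,\infty)$ agree term by term. Finally,
$$(VU)(r,r')=\int_{\cW}\frac{dw}{2\pi\I}\int_{1+\I\R}\frac{d\zeta}{2\pi\I}\,\frac{e^{\zeta^3/3-(y+r')\zeta}}{e^{w^3/3-(y+r)w}}\int_0^\infty e^{-s(\zeta-w)}\,ds=K_{\Ai}(y+r,y+r'),$$
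because $\Ai(a)=\frac1{2\pi\I}\int_{1+\I\R}e^{\zeta^3/3-a\zeta}\,d\zeta=\frac1{2\pi\I}\int_{\cW}e^{-w^3/3+aw}\,dw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $y\in\R$. For large $t$, apply Theorem \ref{th:formula} with
$$\xi=xt,\qquad\delta=\frac1{\sigma t^{1/3}},\qquad u=e^{tJ(x)-y/\delta}.$$
By Proposition \ref{prop:contours}(a), the function $G$ is a constant multiple of
$$G_t(v)=\Gamma(v)\exp\big(-th(v)+y(v-\theta)/\delta\big).$$
Set $v=\theta+\delta w$ and $\widetilde G_t(w)=G_t(\theta+\delta w)$. By \eqref{eq:critical} and Taylor's formula,
\begin{equation}\label{eq:local}
\widetilde G_t(w)\xrightarrow[t\to\infty]{}\Gamma(\theta)\,e^{-w^3/3+yw}\qquad\text{locally uniformly in }w\in\C.
\end{equation}
The contour $\cC_\delta$ becomes a trapezoid $\cW_t$. Three of its sides lie on $\cW$ and exhaust it as $t\to\infty$. The fourth has length $2b/\delta$ and lies at distance $\theta/\delta$ from the origin. The kernel becomes
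$$\widetilde K_t(w,w')=\delta K_{G_t}(\theta+\delta w,\theta+\delta w')=\frac1{2\pi\I}\int_{\I\R}\frac{\pi\delta}{\sin(\pi\delta(\zeta-w))}\,\frac{\widetilde G_t(w)}{\widetilde G_t(\zeta)}\,\frac{d\zeta}{\zeta-w'}.$$

We claim that, with constants independent of large $t$,
\begin{equation}\label{eq:global}
|\widetilde G_t(w)|\leq Ce^{-c|w|^3},\qquad w\in\cW_t.
\end{equation}
On the side $\Re w=-1$, which is a fixed segment, this follows from \eqref{eq:local}. On the other sides $v\in\partial T$. There Proposition \ref{prop:contours}(c) gives $\Re h(v)\geq c\delta^3|w|^3$. It also shows that $\Gamma(v)e^{-h(v)}$ is bounded, since near $0$ this function is $O(|v|^{-1}e^{-c/|v|^2})$. Hence
$$|\widetilde G_t(w)|\leq C\exp\big(-c(t-1)\delta^3|w|^3+|y||w|\big),$$
and \eqref{eq:global} follows because $t\delta^3=\sigma^{-3}$.

By Proposition \ref{prop:contours}(b) and \eqref{eq:stirling}, we have $|1/G_t(z)|\leq|1/\Gamma(z)|\leq Ce^{2|\Im z|}$ on $\theta+\I\R$. So Lemma \ref{lem:kernel} applies with $M$ independent of $t$. Together with \eqref{eq:global}, it bounds the integrand of $\widetilde K_t$ by $C|\zeta-w|^{-1}|\zeta-w'|^{-1}$, and it gives
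$$|\widetilde K_t(w,w')|\leq Ce^{-c|w|^3},\qquad w,w'\in\cW_t.$$
By \eqref{eq:local} and dominated convergence, $\widetilde K_t\to K_\infty$ pointwise on $\cW^2$. Lemma \ref{lem:hadamard} with $f(w)=Ce^{-c|w|^3}$ and Lemma \ref{lem:airy} now yield
\begin{equation}\label{eq:laplacelimit}
\E\big[e^{-u\K_{0,t}(0,[xt,\infty))}\big]=\det(I-\widetilde K_t)_{L^2(\cW_t)}\xrightarrow[t\to\infty]{}F_{\rm GUE}(y).
\end{equation}

Let $\chi_t=\delta\big(\log\K_{0,t}(0,[xt,\infty))+tJ(x)\big)$, and let $\mathbf e$ be an independent exponential random variable with mean $1$. The left hand side of \eqref{eq:laplacelimit} equals
$$\PP\big(\mathbf e>e^{(\chi_t-y)/\delta}\big)=\PP\big(\chi_t-\delta\log\mathbf e<y\big).$$
Since $y$ is arbitrary, $\delta\log\mathbf e\to0$ in probability and $F_{\rm GUE}$ is continuous, we conclude that $\PP(\chi_t<y)\to F_{\rm GUE}(y)$.
\end{proof}

\section{Construction of the contours}\label{sec:contours}

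In this section $\theta>0$ is arbitrary, and $h$ is given by \eqref{eq:h}. We first establish \eqref{eq:key}.

\begin{lemma}\label{lem:key}
There are bounded sequences $p_n>0$ and $q_n\geq0$ such that $h(z)=(z-\theta)^3m(z)$ for all $z\in\C\setminus\Z_{\leq0}$, where
$$m(z)=\sum_{n=0}^\infty\left(\frac{p_n}{(z+n)^2}+\frac{q_n}{(z+n)(z+n+1)}\right).$$
Moreover, $m(\theta)>0$ and
\begin{equation}\label{eq:sign}
\Im m(z)<0\qquad\text{whenever }\Re z\geq0\text{ and }\Im z>0.
\end{equation}
\end{lemma}

\begin{proof}
Write $z=\theta+w$, and for $a>0$ let
$$\varphi_a(w)=\frac{x}{a+w}-\frac1{2(a+w)^2}=\Big(x+\tfrac12\partial_a\Big)\frac1{a+w}.$$
By \eqref{eq:series}, $h(\theta+w)$ is the sum of an affine function of $w$ and the locally uniformly convergent series $\sum_n\big(\varphi_{\theta+n}(w)-\frac x{n+1}\big)$. By \eqref{eq:critical}, its Taylor polynomial of degree $2$ at $w=0$ vanishes. Therefore $h(\theta+w)$ is the sum over $n$ of the corresponding Taylor remainders of $\varphi_{\theta+n}$. The remainder of $1/(a+w)$ is $-w^3/(a^3(a+w))$, so that of $\varphi_a$ is
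$$\Big(x+\tfrac12\partial_a\Big)\frac{-w^3}{a^3(a+w)}=w^3\left(\frac1{2a^3(a+w)^2}+\frac{3-2xa}{2a^4(a+w)}\right).$$
We obtain
$$h(z)=(z-\theta)^3\sum_{n=0}^\infty\left(\frac{p_n}{(z+n)^2}+\frac{d_n}{z+n}\right),\qquad
p_n=\frac1{2(\theta+n)^3},\quad d_n=\frac{3-2x(\theta+n)}{2(\theta+n)^4}.$$
The definition of $x$ gives $\sum_nd_n=\frac14\psi_3(\theta)+\frac x2\psi_2(\theta)=0$. Set
$$q_n=\sum_{k\leq n}d_k=-\sum_{k>n}d_k.$$
The numerator of $d_k$ decreases with $k$. So either all the terms of the first sum are nonnegative, or all the terms of the second are negative. In both cases $q_n\geq0$. Summation by parts gives
$$\sum_{n=0}^\infty\frac{d_n}{z+n}=\sum_{n=0}^\infty\frac{q_n}{(z+n)(z+n+1)},$$
which proves the formula, and $m(\theta)>0$ is then clear.

If $\Re z\geq0$ and $\Im z>0$, every $z+n$ has argument in $(0,\pi/2]$. Thus every denominator in $m(z)$ has argument in $(0,\pi]$, and every term has nonpositive imaginary part. The imaginary part of $p_1/(z+1)^2$ is negative, and \eqref{eq:sign} follows.
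\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contours}]
(a) By \eqref{eq:critical}, $\sigma^3=3m(\theta)>0$. By Lemma \ref{lem:key}, $h$ is a nonnegative combination of the functions
$$(z-\theta)\cdot\frac{z-\theta}{z+n}\cdot\frac{z-\theta}{z+n'},\qquad n,n'\geq0.$$
On $(0,\infty)$ the three factors are increasing and vanish at $\theta$, so their product is increasing. Hence $\ell(\theta)-\ell(a)=h'(a)\geq0$ for all $a>0$, which means that $J(x)=\ell(\theta)$.

\medskip
Since $h(\bar z)=\overline{h(z)}$, it suffices to prove (b) and (c) in the upper half-plane.

\medskip
(b) For $r>0$, \eqref{eq:sign} gives $\Re h(\theta+\I r)=r^3\Im m(\theta+\I r)<0$.

\medskip
(c) For $0\leq\eta\leq\pi/12$, let $L_\eta$ be the segment that leaves $\theta$ in the direction $e^{\I(5\pi/6-\eta)}$ and ends on the imaginary axis. These segments fill a closed triangle $D$, with vertices $\theta$, $\I\theta/\sqrt3$ and $\I\theta$. The function $m$ is continuous on $D$, and $\Im m<0$ on $D\setminus\{\theta\}$. For $v\in L_\eta$,
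\begin{equation}\label{eq:ray}
\Re h(v)=|v-\theta|^3\,\big[\sin(3\eta)\Re m(v)-\cos(3\eta)\Im m(v)\big].
\end{equation}
If $\eta>0$, the bracket is positive wherever $\Re m(v)>0$. The set $\{v\in D:\Re m(v)\leq0\}$ is compact and does not contain $\theta$. On this set $m$ is bounded and $-\Im m$ is bounded below by a positive constant, so the bracket is positive there too once $\eta$ is small. Fix such an $\eta>0$ and put $b=\theta\tan(\pi/6+\eta)$, so that $L_\eta=[\theta,\I b]$. The bracket in \eqref{eq:ray} and $|v|$ are both bounded below by positive constants on $L_\eta$. This proves (c) on that side of $T$, and shows that $\Re h(\I b)>0$.

It remains to treat $v=\I r$ with $0<r\leq b$. From \eqref{eq:series} and the identity $\sum_{n\in\Z}(z+n)^{-2}=\pi^2/\sin^2(\pi z)$, we get $2\Re\psi_1(\I r)=-r^{-2}-\pi^2/\sinh^2(\pi r)$. Hence
$$\Re h(\I r)=\frac1{4r^2}+\frac{\pi^2}{4\sinh^2(\pi r)}+x\sum_{n=0}^\infty\left(\frac n{n^2+r^2}-\frac1{n+1}\right)+\text{const}.$$
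Every term is nonincreasing in $r$, so $\Re h(\I r)\geq\Re h(\I b)>0$. Since also $r^2\Re h(\I r)\to1/2$ as $r\to0$, the function $r^2\Re h(\I r)$ is bounded below by a positive constant on $(0,b]$. This is (c) on the vertical side.
\end{proof}

\section{Proof of the Laplace transform formula}\label{sec:formula}

We now let $\e\to0$ in Theorem \ref{th:BC}. In this section $\lambda>0$ is arbitrary, and all the parameters of Theorem \ref{th:formula} are fixed.

\begin{proof}[Proof of Theorem \ref{th:formula}]
Choose even integers $N=N_\e$ and $X=X_\e$ such that $\e^2N\to\lambda^2t$ and $\e X\to\lambda\xi$. We take $\e$ small enough that $0<X\leq N$ and $\e<\min(\theta/4,\,1-\theta,\,\theta-\delta)$. Let $Z_\e=\mathsf P(S(N)\geq X)$ in the $\mathrm{Beta}(\e,\e)$ environment, and let $Z=\K_{0,t}(0,[\xi,\infty))$.

\medskip
\textbf{Step 1: Convergence in distribution.} With $\rho=\e/\lambda$, the measure
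$$\rho^{-1}\omega(1-\omega)\mu(d\omega)=\frac{\lambda\,\Gamma(2\e)}{\e\,\Gamma(\e)^2}\,\omega^\e(1-\omega)^\e\,d\omega$$
converges to $\frac\lambda2\,d\omega$, so Theorem \ref{th:HW} applies. The variable $\min_iB_i(t)$ has no atoms, since each $B_i(t)$ is Gaussian. By \eqref{eq:moments},
$$\E[Z_\e^n]=\PP\Big(\min_{i\leq n}S_i(N)\geq X\Big)\longrightarrow\PP\Big(\min_{i\leq n}B_i(t)\geq\xi\Big)=\E[Z^n].$$
As $Z_\e$ and $Z$ take values in $[0,1]$, it follows that $\E[e^{-uZ_\e}]\to\E[e^{-uZ}]$.

\medskip
\textbf{Step 2: Bounds on the integrand.} With $g$ as in Theorem \ref{th:BC}, let
$$G_\e(v)=u^{-v}g(v-\e)=u^{-v}\,\Gamma(v-\e)\left(\frac{\Gamma(v-\e)}{\Gamma(v)}\right)^{(N-X)/2}\left(\frac{\Gamma(v+\e)}{\Gamma(v)}\right)^{(N+X)/2}.$$
Writing the first and second differences of $\log\Gamma$ as integrals, we have for $v\notin(-\infty,\e]$
\begin{equation}\label{eq:Geps}
G_\e(v)=u^{-v}\,\Gamma(v-\e)\exp\left(\frac X2\int_{-\e}^\e\psi(v+r)\,dr+\frac N2\int_{-\e}^\e(\e-|r|)\,\psi_1(v+r)\,dr\right).
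\end{equation}
Therefore
\begin{equation}\label{eq:Gconv}
G_\e\to G\quad\text{locally uniformly on }\C\setminus(-\infty,0].
\end{equation}
For $\Re z\geq\theta/4$, the series \eqref{eq:series} give $\Re\psi(z)\geq\psi(\theta/4)$ and $|\psi_1(z)|\leq\psi_1(\theta/4)$. So by \eqref{eq:Geps} and \eqref{eq:stirling}, there is a constant $M$ independent of $\e$ such that
\begin{equation}\label{eq:Gz}
|1/G_\e(z)|\leq Me^{2|\Im z|},\qquad\theta/2\leq\Re z\leq1.
\end{equation}
To bound $G_\e$ near $0$, we use $\Gamma(v+1)=v\Gamma(v)$ to write
$$G_\e(v)=\frac{u}{v-\e}\Big(1-\frac\e v\Big)^{-(N-X)/2}\Big(1+\frac\e v\Big)^{-(N+X)/2}G_\e(v+1).$$
For real $r\neq0$, Bernoulli's inequality then gives
$$|G_\e(\I r)|\leq\frac u{|r|}\Big(1+\frac{\e^2}{r^2}\Big)^{-N/2}|G_\e(1+\I r)|\leq\frac{u\,|G_\e(1+\I r)|}{\sqrt{r^2+N\e^2}}.$$
Since $N\e^2\to\lambda^2t>0$, this and \eqref{eq:Gconv} show that $G_\e$ is bounded on $\cC_\delta$, uniformly in small $\e$.

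\medskip
\textbf{Step 3: Contour deformation and limit.} In Theorem \ref{th:BC}, take $C_0$ centered at $0$ with radius less than $\e$. Translate $v$ and $v'$ by $\e$, and then set $z=v+s$. The kernel takes the form \eqref{eq:KG} with $G_\e$ in place of $G$, with $v,v'\in\e+C_0$, and with $z$ integrated over $v+\frac12+\I\R$. The real parts of $v$ and $v'$ lie in $(0,\theta/2)$. So between this line and $\theta+\I\R$ we have $\theta/2<\Re z<1$, $0<\Re(z-v)<1$ and $z\neq v'$. The integrand is holomorphic there, and it decays exponentially by \eqref{eq:Gz}. We may thus move the line to $\theta+\I\R$, and the kernel is $K_{G_\e}$.

In the strip $-\e<\Re v<\theta$, the only pole of $G_\e$ is $\e$, and $0<\Re(z-v)<1$ for $z\in\theta+\I\R$. Hence $K_{G_\e}(v,v')$ is holomorphic in both variables in this strip with the point $\e$ removed. Both $\e+C_0$ and $\cC_\delta$ lie in the strip and wind once around $\e$. Cauchy's theorem, applied to each term of \eqref{eq:fredholm}, gives
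\begin{equation}\label{eq:discrete}
\E[e^{-uZ_\e}]=\det(I-K_{G_\e})_{L^2(\cC_\delta)}.
\end{equation}
By Step 2 and Lemma \ref{lem:kernel}, the kernels $K_{G_\e}$ are uniformly bounded on $\cC_\delta^2$, and their integrands are bounded by $C|z-v|^{-1}|z-v'|^{-1}$. By \eqref{eq:Gconv} and dominated convergence, $K_{G_\e}(v,v')\to K_G(v,v')$ for $v\neq0$. Lemma \ref{lem:hadamard}, with a fixed contour and a constant $f$, shows that the right hand side of \eqref{eq:discrete} converges to $\det(I-K_G)_{L^2(\cC_\delta)}$. By Step 1, the left hand side converges to $\E[e^{-uZ}]$.
\end{proof}

\end{document}
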